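\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\title{Mean convex flows with equivariant surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any compact group of isometries of $\R^{n+1}$. We show that the mean curvature flow of a generic $G$-invariant compact mean convex hypersurface is singular along only finitely many orbits. Each is nondegenerate in the directions normal to it, and the flow performs an equivariant surgery there. Only the initial hypersurface is perturbed. The proof rests on a backward uniqueness theorem at singularities that need not be isolated.
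\end{abstract}

\maketitle

\section{Introduction}
By the work of White~\cite{W00,W03,W15}, every singularity of a mean convex mean curvature flow in $\R^{n+1}$ is modeled on a sphere or on a cylinder $\R^k\times S^{n-k}$. The best understood cylindrical singularities are the nondegenerate ones, studied by Angenent-Vel\'azquez~\cite{AV} and Sun-Xue~\cite{SX22}. Sun-Wang-Xue~\cite{SWX} proved that these are isolated, and that the flow changes by a standard surgery as it passes through one. Sz\'ekelyhidi~\cite{Sz} showed that any compact embedded mean convex hypersurface can be evolved through spherical and nondegenerate singularities only, if the flow is adjusted by isotopies at finitely many times. Daniels-Holgate, Hershkovits and Sz\'ekelyhidi~\cite{DHS} then removed the adjustments, showing that a small perturbation of the initial hypersurface is enough.

These theorems do not respect symmetries, and in general they cannot. A thin torus of revolution collapses to a circle, and so do all nearby tori of revolution. For a hypersurface invariant under a compact group $G\subset O(n+1)$, the most one can ask is that the flow degenerate only along the orbits. We call a singularity \emph{$G$-nondegenerate} if the degenerate directions in its normal form are exactly the tangent directions of its orbit (see Definition~\ref{defn:nondeg}). Our main result is that this is the generic behavior.

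\begin{thm}\label{thm:main}
Let $n\geq2$ and let $G\subset O(n+1)$ be a compact subgroup. In the space of smooth, compact, $G$-invariant domains $\Omega\subset\R^{n+1}$ with $H>0$ on $\partial\Omega$, with the $C^\infty$ topology, there is a residual set for which the mean curvature flow of $\partial\Omega$ has the following properties.
\begin{enumerate}
\item Every singularity, at every time, is $G$-nondegenerate, and the singular set is a finite union of orbits.
\item At a singular orbit $G\cdot x$ the flow performs an equivariant surgery, in which $G\times_{G_x}(B^\ell\times S^{n-k})$ is replaced by $G\times_{G_x}(S^{\ell-1}\times B^{n-k+1})$. Here $\R^k\times S^{n-k}$ is the tangent flow, $G_x$ is the stabilizer, and $\ell=k-\dim G\cdot x$.
\end{enumerate}
Moreover, any $\Omega$ in this space can be given these properties by an arbitrarily $C^\infty$-small invariant perturbation, confined to a prescribed invariant open subset of $\partial\Omega$ that meets every component.
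\end{thm}

When $\ell=0$ the surgery deletes a component. For the trivial group, Theorem~\ref{thm:main} is the mean convex case of the theorem in \cite{DHS}, and it contains the main theorem of \cite{Sz}. For finite $G$ it gives finitely many singular points, all nondegenerate in the usual sense. In general it is the analogue for the flow of Wasserman's theorem~\cite{Was} on the density of invariant Morse-Bott functions.

We follow the overall plan of \cite{DHS}. By duality, backward uniqueness for the conjugate linearized equation lets us steer the flow from the initial time, through the earlier singularities, up to the first degenerate one. Symmetry obstructs this plan in two places.

First, degenerate singularities are removed in \cite{Sz,DHS} by perturbations that are linear in the degenerate directions. If the stabilizer fixes none of these directions, then no such perturbation is invariant. We use a quadratic perturbation instead, in the spirit of Sun-Xue~\cite{SX26}. We show that it cannot be compensated by moving the singular point.

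Second, when $\dim G>0$ the earlier singularities can be degenerate and not isolated, so \cite[Theorem 3]{DHS} does not apply. We prove a replacement, Proposition~\ref{prop:BU}. Two ideas in its proof come from \cite{DHS}: one needs a sharp bound for the rate of change of the metric after the singular time, and the flow is almost conical away from its tips. Here we obtain both from estimates for Jacobi fields, using a single barrier. We do not assume any of the results of \cite{DHS}.

We do not treat flows that fail to be mean convex, which \cite{DHS} does for the trivial group, and we do not prove that the residual set is open. We also do not answer the question about generic families raised in \cite{DHS}. Our method would require backward uniqueness through arbitrary degenerate singularities for that, and we have not been able to prove it.

Section~\ref{sec:prelim} lists the known results that we use. Section~\ref{sec:jacobi} contains the estimates for Jacobi fields. In Sections~\ref{sec:L2} and \ref{sec:geom} we refine the normal form, first in $L^2$ and then in a full neighborhood of a $G$-nondegenerate orbit. Backward uniqueness is proved in Section~\ref{sec:BU}, the local perturbation result in Section~\ref{sec:perturb}, and Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

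\section{Preliminaries}\label{sec:prelim}
Let $u:\Omega\to[0,\infty)$ be the arrival time, so that the flow is $M_t=\{u=t\}$. We write $D$ for the Euclidean derivative, $\nabla,\Delta$ for the operators on $M_t$, and $\partial_t$ for the derivative along the normal motion. The normal $\nu$ points outward, $A>0$ on spheres, and $\langle x\rangle=(1+|x|^2)^{1/2}$. We use the following facts.

\begin{itemize}
\item[(F1)] The singular set is the compact set $S=\{Du=0\}$. Away from $S$ the function $u$ is smooth and $H=1/|Du|$, and $H\to\infty$ at $S$. Almost every time is regular. In a parabolic ball of radius $c/H$ about a regular point the flow is a graph, with $|\nabla^iA|\leq C_iH^{i+1}$. For each $\epsilon>0$ we have $A\geq-\epsilon H-C_\epsilon$. See \cite{W00,W03,W15,HK,CM}.
\item[(F2)] Suppose that $H(x_i)\to\infty$, and rescale so that $x_i$ is the spacetime origin and $H(x_i)=1$. A subsequence converges smoothly for $t\leq0$ to a convex noncollapsed ancient flow~\cite{HK}. By the classification of Bamler-Lai~\cite{BL}, the limit is a translator or the product of a compact flow with a Euclidean space. In particular its curvature is bounded for $t\leq0$.
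\item[(F3)] Arrival times obey the comparison principle~\cite{ES}. Thus $u$ is a Lipschitz function of $\partial\Omega$ in $C^0$, and the supremum of $|\hat u-u|$ on $\{u\geq t\}$ is attained on $M_t$. If the domains converge smoothly, then the flows converge smoothly away from $S$, by \cite{W05}.
\end{itemize}

Let $x_0\in S$. Translate so that $x_0=0$ and $u(x_0)=0$. By Colding-Minicozzi~\cite{CM} there are orthonormal coordinates $(y,z)\in\R^k\times\R^{m+1}$, with $m=n-k\geq1$, such that
\begin{equation}\label{eq:hess}
Du=-z/m+o(|x|).
\end{equation}
Suppose that $k\geq1$, and put $\varrho=\sqrt{2m}$. For a symmetric matrix $X$ let $Q_X=\langle Xy,y\rangle-2\operatorname{tr}X$. We write $\|\cdot\|$ for the $L^2$ norm on $\R^k\times S^m(\varrho)$ with weight $e^{-|y|^2/4}$, and we fix a small $\epsilon_0(n)>0$. The normal form theorem of Sun-Xue~\cite[Theorems 1.2, 1.3]{SX22} (see also \cite[Sections 3, 4]{Sz}), combined with interior estimates, gives the following.

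\begin{itemize}
\item[(F4)] There are an orthogonal projection $P$ of $\R^k$, of rank $\ell$, and an integer $j$, such that for $\tau\geq j$ the rescaled hypersurface $e^{\tau/2}M_{-e^{-\tau}}$ is a graph $|z|=\varrho+v$ over $\{|y|\leq10\sqrt\tau\}$, and on this set
\[
\Big\|v-\frac{\varrho}{4\tau}Q_P\Big\|\leq\tau^{-1.9},\qquad
\Big\|v-\varrho\Big(\sqrt{1+\tfrac{|Py|^2}{2\tau}}-1\Big)\Big\|_{C^{100n}}\leq\epsilon_0 .
\]
\end{itemize}
We say that $x_0$ has \emph{type} $(k,\ell,j)$. The \emph{degenerate directions} are $\ker P\subset\R^k$, and we write $y'=Py$. Interpolating between the two estimates in (F4) on unit balls gives
\begin{equation}\label{eq:interp}
\Big|\nabla^i\Big(v-\frac{\varrho}{4\tau}Q_P\Big)\Big|\leq C\tau^{-1.8}e^{0.12|y|^2}\qquad(i\leq4).
\end{equation}
Any polynomial multiple of $e^{0.12|y|^2}$ has finite norm.

Now let $\Omega$ be $G$-invariant. The normal form is unique, so the stabilizer of $x_0$ preserves the axis $\R^k$ and $P$. After rescaling, a Killing field of $G$ that is nonzero at $x_0$ acts as a translation up to an error $O(e^{-\tau/2}|x|)$. This translation must preserve the cylinder and $Q_P$. Hence the tangent space of $G\cdot x_0$ lies in $\ker P$. If $k=0$ the orbit is finite, and we set $\ell=0$.

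\begin{definition}\label{defn:nondeg}
The point $x_0$ is \emph{$G$-nondegenerate} if $\ell=k-\dim G\cdot x_0$. Otherwise it is \emph{$G$-degenerate}.
\end{definition}

Finally we recall two local results. Let $\phi$ solve a backward parabolic equation with smooth coefficients on $B_4\times[0,1]$, and let $\mathsf m=\sup|\phi|$. There are $c,C>0$ and $\theta\in(0,1)$, depending only on the ellipticity and on bounds for the coefficients, such that:
\begin{itemize}
\item[(U1)] If $\phi(\cdot,0)=0$, then $|\phi|+|\nabla\phi|\leq C\mathsf me^{-c/s}$ on $B_1\times\{s\}$ for $s\leq 1/2$. See \cite{EF,Fe}.
\item[(U2)] $\|\phi(\cdot,0)\|_{L^2(B_2)}\leq C\|\phi(\cdot,0)\|_{L^2(B_{1/2})}^\theta\mathsf m^{1-\theta}$. See \cite{EFV}.
\end{itemize}

\section{Jacobi fields}\label{sec:jacobi}
A variation $w$ of the arrival time corresponds to the normal variation $Hw$ of the flow. We therefore define
\[
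\cJ w=H^{-1}(\partial_t-\Delta-|A|^2)(Hw)=\partial_tw-\Delta w-2\nabla\log H\cdot\nabla w,
\]
and call solutions of $\cJ w=0$ \emph{Jacobi fields}. Examples are the constants, the directional derivatives of $u$, and $u-\frac12x\cdot Du$. We also have $\cJ u=1$ and $\cJ(1/H)=-|A|^2/H$.

\begin{prop}\label{prop:barrier}
There is $\mu\in(0,1/10)$ such that, on any translated and parabolically rescaled copy of the flow, the function
\[
\Phi=(4-1/H)\,e^{\mu(\langle x\rangle-t)}
\]
satisfies $\cJ\Phi>0$ wherever $H\geq1/3$.
\end{prop}
\begin{proof}
Let $\Psi$ be the exponential factor. By (F1) we have $|\nabla(1/H)|\leq C$ and $|\cJ\Psi|\leq C\mu(1+H)\Psi$. Also $|\nabla\Psi|\leq\mu\Psi$ and $|A|^2\geq H^2/n$. Hence
\[
\cJ\Phi=\frac{|A|^2}{H}\Psi+(4-1/H)\cJ\Psi+2\nabla(1/H)\cdot\nabla\Psi\geq\Big(\frac Hn-C\mu(1+H)\Big)\Psi ,
\]
which is positive for small $\mu$.
\end{proof}

The first consequence is that the maximum principle needs no condition on $S$.

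\begin{prop}\label{prop:max}
Let $U\subset\operatorname{int}\Omega$ be open. Suppose that $w$ is smooth and bounded above on $U\setminus S$, that $\cJ w\leq0$, and that $\limsup w\leq0$ at $\partial U$. Then $w\leq0$.
\end{prop}
\begin{proof}
Suppose that $\sup w>0$. After adding a small multiple of $1/H$ and subtracting a small constant, we may also assume that $\cJ w<0$. For small $\epsilon>0$ the function $w-\epsilon\log H$ attains its maximum at a point $x_\epsilon\in U\setminus S$. We have $w(x_\epsilon)\to\sup w$, so $x_\epsilon$ stays away from $\partial U$. Since $\cJ w<0$, the function $w$ has no maximum at a regular point. Thus $H(x_\epsilon)\to\infty$.

Rescale about $x_\epsilon$ as in (F2), and let $H_0$ bound the mean curvature of the limit for $t\leq0$. The function $\tilde w=1+(w-w(x_\epsilon))/\epsilon$ is a subsolution, it equals $1$ at the origin, and $\tilde w\leq1+\log H$. Fix $R$ with $e^{\mu R}/4\geq1+\log(2H_0)$. For small $\epsilon$ the region
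\[
\{H\geq1/e,\ \ t\leq0,\ \ \langle x\rangle-t\leq R\}
\]
contains no singular points, and $\tilde w\leq\Phi/4$ on its parabolic boundary. The classical maximum principle at the origin gives $1\leq3e^\mu/4$, which is false.
\end{proof}

The second consequence is that a Jacobi field near a singular point is controlled by its behavior away from the axis. Let $L=L(r)=2\log(1/r)$.

\begin{prop}\label{prop:extend}
Let $0\in S$ and $u(0)=0$. Let $w$ be a bounded Jacobi field near $0$, and let $\lambda(r)=r^{i}L(r)^{-i'}$ for some $i,i'\geq0$. Put $w_r(x)=w(rx)/\lambda(r)$.
\begin{enumerate}
\item If $w_r$ is locally bounded on $\{z\neq0\}$ as $r\to0$, then $\sup_{B_r}|w|\leq C\lambda(r)$.
\item If moreover $w_r$ converges locally uniformly on $\{z\neq0\}$ to a function $w_0$ that is continuous on $\R^{n+1}$, then the convergence is uniform at the regular points of $B_1$.
\end{enumerate}
\end{prop}
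\begin{proof}
Fix a large $R$, and let $q$ be a point of the axis with $|q|=O(r)$. For small $r$, \eqref{eq:hess} shows that $U=B_{Rr}(q)\cap\{u>-r^2\}$ contains $B_r(q)$. It also shows that $H\geq1/(2r)$ and $|u|\leq r^2$ on $U$. Rescale by $1/r$ about $q$, and use Proposition~\ref{prop:max} to compare $\pm w$ with a constant plus a multiple of $\Phi$. We get
\begin{equation}\label{eq:tail}
\sup_{B_r(q)}|w|\leq\sup_{B_{Rr}(q)\cap M_{-r^2}}|w|+Ce^{-\mu R}\sup_{B_{Rr}(q)}|w|,
\end{equation}
with $C$ independent of $R$.

For (1), take $q=0$. The first term on the right is at most $C_R\lambda(r)$. Choose $R$ with $Ce^{-\mu R}R^i\leq1/4$ and iterate.

For (2), let $q$ be a point of the axis in $\overline B_1$. Apply \eqref{eq:tail} to $w-\lambda(r)w_0(q)$, with center $rq$ and radius $\sigma r$, where $\sigma=R^{-2}$. By (1),
\[
\limsup_{r\to0}\sup_{B_\sigma(q)}|w_r-w_0(q)|\leq\operatorname*{osc}_{B_{1/R}(q)}w_0+Ce^{-\mu R}.
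\]
The right side is small for large $R$. Finitely many of these balls cover the axis in $\overline B_1$, and the claim follows.
\end{proof}

\section{The $L^2$ normal form for differences}\label{sec:L2}
The graph function in (F4) solves an autonomous equation $\partial_\tau v=\cL v+\mathcal Q(v)$, where $\cL=\Delta-\frac12y\cdot\nabla+1$. The term $\mathcal Q$ is a smooth function of $v,\nabla v,\nabla^2v$ that vanishes to second order. Its quadratic part is
\[
\mathcal Q_2(v)=-\frac1{2\varrho}\big(v^2+2|\nabla_zv|^2+4v\Delta_zv\big),
\]
where the subscript refers to the sphere factor; see \cite[Proposition A.1]{SX22}. The positive eigenvalues of $\cL$ are $1$, with the constants as eigenfunctions, and $1/2$, with the linear functions. The kernel consists of the sums $Q_X+b$, where $b$ is a combination of the rotation modes $y_iz_\alpha$. We decompose any function as
\[
f=f_++Q_X+b+f_-,
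\]
with $f_\pm$ in the positive and negative spectral subspaces.

Let $v,\hat v$ satisfy (F4) over the same cylinder and with the same $j$, with projections $P,\hat P$. Let $\chi$ be a standard cutoff, equal to $1$ for $|y|\leq8\sqrt\tau$ and to $0$ for $|y|\geq9\sqrt\tau$. We consider either $f=\chi(\hat v-v)$, or $f=\chi\partial_\tau v$, in which case we set $\hat v=v$. Then
\[
\partial_\tau f=\cL f+\cB f+\cE .
\]
Here $\cB$ is the linearization of $\mathcal Q$, averaged along the segment from $v$ to $\hat v$ and cut off outside the support of $\chi$. The term $\cE$ contains the derivatives of $\chi$. Constants in this section depend only on $n$.

\begin{prop}\label{prop:ODE}
For $\tau\geq\max\{j+1,C\}$ we have
\begin{align*}
\|f_+\|'&\geq\tfrac12\|f_+\|-C\tau^{-1}\|f\|-\|\cE\|,\\
\|f_-\|'&\leq-c\|f_-\|+C\tau^{-1}\|f\|+\|\cE\|,\\
\big|X'+\tau^{-1}(PX+X\hat P)\big|+\|b'\|&\leq C\big(\tau^{-1.8}\|f\|+\tau^{-1}\|f_++f_-\|+\|\cE\|\big).
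\end{align*}
\end{prop}
\begin{proof}
Let $\bar P=(P+\hat P)/2$, and let $\cB_0$ be the linearization of $\mathcal Q_2$ at $\frac\varrho4Q_{\bar P}$. By \eqref{eq:interp}, the coefficients of $\cB-\tau^{-1}\cB_0$ and their first two derivatives are $O(\tau^{-1.8}e^{0.12|y|^2})$. So for an eigenfunction $h$ with nonnegative eigenvalue we have
\[
\|\cB h\|+\|\cB^*h\|\leq C\tau^{-1}\|h\|,\qquad\|(\cB-\tau^{-1}\cB_0)^*h\|\leq C\tau^{-1.8}\|h\| .
\]
This proves the first inequality.

For the second it remains to see that $\langle h,(\cL+\cB)h\rangle\leq-c\|h\|^2$ on the negative subspace. By (F4), $\cL+\cB$ is uniformly elliptic, and the coefficients of $\cB$ are bounded together with their derivatives. The second order coefficients of $\cB$ that involve a $y$-derivative are $O(\epsilon_0)$. Integrating by parts, and using the inequality $\||y|h\|\leq C\|h\|_{H^1}$, we get
\[
\langle h,(\cL+\cB)h\rangle\leq-c\|\nabla h\|^2+C\|h\|^2 .
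\]
If the claim failed, there would be a sequence of unit vectors $h$ in the negative subspace, at times $\tau\to\infty$, that is bounded in $H^1$ and along which the form has nonnegative lower limit. A subsequence converges in $L^2$, to $h_\infty$ say. The coefficients of $\cB$ tend to zero locally. The part of the form outside a large ball is at most $C\epsilon_0$ plus a term that is small by the $L^2$ convergence. So the upper limit is at most $\langle h_\infty,\cL h_\infty\rangle+C\epsilon_0$, which is negative.

For the last inequality we compute $\cB_0$ on the kernel. Since $\Delta_zb=-b/2$, we have $\cB_0b=0$. The projection of $Q_YQ_X$ to the kernel is $4Q_{YX+XY}$, so that of $\cB_0Q_X$ is $-Q_{\bar PX+X\bar P}$. Finally,
\[
\bar PX+X\bar P=PX+X\hat P+\tfrac12[\hat P-P,X].
\]
In the case $f=\chi(\hat v-v)$, (F4) gives $\hat P-P=4\tau X/\varrho+O(\tau^{-0.9})$. The commutator is therefore $O(\tau^{-0.9}|X|)$.
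\end{proof}

\begin{prop}\label{prop:dtv}
On each compact set, $\partial_\tau v=O(\tau^{-2})$.
\end{prop}
\begin{proof}
Take $f=\chi\partial_\tau v$. Then $\|\cE\|$ is exponentially small. The equation for $v$ and \eqref{eq:interp} give $\|f\|\leq C\tau^{-1.8}$. By Proposition~\ref{prop:ODE}, $\|f_\pm\|=O(\tau^{-2.8})$, and the right side of the third inequality there is $O(\tau^{-3.6})$. Hence $\|b\|=O(\tau^{-2.6})$.

Split $X$ into blocks with respect to $P$. A block $X_i$ with $i$ indices in the range of $P$ satisfies $(\tau^iX_i)'=O(\tau^{i-3.6})$. For $i=0,1$ we know that $\tau^iX_i\to0$, so $X_i=O(\tau^{-2.6})$. For $i=2$ the derivative is integrable, so $X_2=O(\tau^{-2})$. Thus $\|f\|=O(\tau^{-2})$, and interior estimates complete the proof.
\end{proof}

The next result restricts the difference of two flows that are both singular at the origin. The restriction includes the quadratic modes in the degenerate directions.

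\begin{prop}\label{prop:cone}
Let $f=\chi(\hat v-v)$ and $\tau_1\geq\max\{j+1,C\}$. Suppose that $\|\cE(\tau)\|\leq\delta e^{-(\tau-\tau_1)}$ for $\tau\geq\tau_1$. Then at time $\tau_1$,
\[
\|f_+\|+\|b\|+|(I-P)X(I-\hat P)|\leq C\tau_1^{-0.8}\|f\|+C\delta .
\]
\end{prop}
\begin{proof}
By (F4), $\|f\|\to0$. Let $\Xi=\sup_{\tau\geq\tau_1}\|f\|$. Integrate the first inequality of Proposition~\ref{prop:ODE} from infinity and the second from $\tau_1$. This gives
\begin{align*}
\|f_+(\tau)\|&\leq C\Xi/\tau+C\delta e^{-(\tau-\tau_1)},\\
\|f_-(\tau)\|&\leq C\Xi/\tau+C(\|f(\tau_1)\|+\delta)e^{-c(\tau-\tau_1)}.
\end{align*}
So the right side of the third inequality has integral at most $C\tau_1^{-0.8}\Xi+C\delta$ over $[\tau_1,\infty)$. The term $PX+X\hat P$ can only decrease $|X|$. It follows that $\Xi\leq C(\|f(\tau_1)\|+\delta)$ once $\tau_1$ is large.

The same term does not appear in the equation for $(I-P)X(I-\hat P)$. This matrix and $b$ both tend to zero at infinity, so at time $\tau_1$ they are bounded by the integral above.
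\end{proof}

\section{Geometric normal form}\label{sec:geom}
Let $\Gamma$ be a $G$-nondegenerate singular orbit, and subtract a constant so that $u=0$ on $\Gamma$. Write nearby points as $\gamma+\xi$, with $\gamma\in\Gamma$ and $\xi$ normal to $\Gamma$ at $\gamma$. By Definition~\ref{defn:nondeg} we have $\xi=(y',z)$ in the coordinates at $\gamma$. Set
\[
r=|\xi|,\qquad L=L(r),\qquad E=u-\tfrac12\xi\cdot Du .
\]

\begin{prop}\label{prop:geom}
As $r\to0$ we have
\begin{align}
D_{y'}u&=(y'+o(r))/L,\qquad |E|\leq Cr^2/L^2,\label{eq:g1}\\
u&=\frac{|y'|^2}{2L}-\frac{|z|^2}{2m}+o\Big(\frac{r^2}L+|z|^2\Big),\label{eq:g2}\\
z\cdot D_zu&=-\frac{|z|^2}{m}+o\Big(\frac{r^2}L+|z|^2\Big).\label{eq:g3}
\end{align}
In particular there are no other singular points near $\Gamma$. At time zero the flow performs the surgery described in Theorem~\ref{thm:main}.
\end{prop}
\begin{proof}
By invariance it is enough to work in the normal space at one point of $\Gamma$, which we take to be the origin. There $E$ agrees with the Jacobi field $E_0=u-\frac12x\cdot Du$.

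Suppose that $k\geq1$. We have $u=-e^{-\tau}$ on the graph of $v$, scaled by $e^{-\tau/2}$. Differentiating this identity gives
\[
\partial_{y_i}u=-\partial_{|z|}u\;\partial_{y_i}v,\qquad E_0=-e^{-\tau/2}\partial_{|z|}u\;\partial_\tau v .
\]
Locally uniformly in the rescaled variables, $\partial_{|z|}u=-(\varrho/m+o(1))e^{-\tau/2}$. By \eqref{eq:interp} and Proposition~\ref{prop:dtv} we may apply Proposition~\ref{prop:extend} twice: to $D_{y'}u$, with $\lambda=r/L$ and limit $y'$, and to $E_0$, with $\lambda=r^2/L^2$. This proves \eqref{eq:g1}, which extends to singular points by the continuity of $Du$.

Integrating \eqref{eq:g1} along the segment from $(0,z)$ to $(y',z)$, and using \eqref{eq:hess} at $(0,z)$, gives \eqref{eq:g2}. Then \eqref{eq:g3} follows from $z\cdot D_zu=2(u-E)-y'\cdot D_{y'}u$. If $k=0$, then \eqref{eq:g2} and \eqref{eq:g3} are immediate from \eqref{eq:hess}. The bound for $E$ will only be used when $\ell\geq1$, and we assert it only for $k\geq1$.

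It follows that $u$ is strictly increasing along the invariant vector field $(y',-z)$ away from $\Gamma$. So $\Gamma$ is isolated in $S$. This field is linear in the normal bundle. Its stable and unstable sets meet $M_{-\delta}$ and $M_\delta$ in $G\times_{G_x}S^m$ and $G\times_{G_x}S^{\ell-1}$ respectively. Extend it to an invariant field along which $u$ increases. As in Morse-Bott theory~\cite{Was}, its flow identifies the complements of these submanifolds and yields the stated surgery.
\end{proof}

We record some consequences for $M_s$ with $s\geq0$ small. If $\ell=0$, then $M_s$ has no points near $\Gamma$ for $s>0$, so assume that $\ell\geq1$. Put $L_s=\log(1/s)$. By \eqref{eq:g2}, near $\Gamma$ on $M_s$ we have
\begin{equation}\label{eq:loc}
|z|^2\leq Cr^2/L,\qquad r^2\geq c\,sL_s,\qquad\partial_{|y'|}u=(1+o(1))\,r/L .
\end{equation}
If $r^2\geq10sL$, then \eqref{eq:g2} gives $|z|^2\geq cr^2/L$, and \eqref{eq:g3} gives $|Du|\geq c|z|$. Hence
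\begin{equation}\label{eq:curv}
H^2\leq CL_s/s\ \text{ on }M_s,\qquad H^2\leq CL/r^2\ \text{ where }r^2\geq10sL .
\end{equation}
Since $\nu=-HDu$, we have $\langle\xi,\nu\rangle=-2(s-E)H$. Therefore
\begin{equation}\label{eq:r2}
\nabla^2(r^2/2)=\Pi+2(s-E)HA,\qquad\partial_sr=2(s-E)H^2/r ,
\end{equation}
where $\Pi$ is the restriction of $D^2(r^2/2)$ to $TM_s$. As $r\to0$ we have $\Pi\leq1+o(1)$. The orbit through a nearby point has a tangent space that almost contains $T_\gamma\Gamma$. So $\Pi(e,e)=(1+o(1))|e|^2$ for every $e$ orthogonal to that orbit, and in particular for gradients of invariant functions.

\section{Backward uniqueness}\label{sec:BU}
The conjugate linearized equation is
\begin{equation}\label{eq:conj}
(\partial_t+\Delta+|A|^2-H^2)\phi=0 .
\end{equation}
Suppose that all singular points at time $t_0$ are $G$-nondegenerate. By Proposition~\ref{prop:geom} they form finitely many orbits, and $M_t$ is smooth for $t\in(t_0,t_0+\epsilon]$ for some $\epsilon>0$.

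\begin{prop}\label{prop:BU}
Let $\phi$ be a smooth $G$-invariant solution of \eqref{eq:conj} on $\{t_0\leq u\leq t_0+\epsilon\}\setminus S$ that vanishes on $M_{t_0}\setminus S$. Then $\phi=0$.
\end{prop}

Put $s=t-t_0$. Orbits with $\ell=0$ play no role for $s>0$. If there are no others, the result is classical. Otherwise let $r$ be the distance to the union of the orbits with $\ell\geq1$. The curvature is bounded away from these orbits. We will show that $\phi$ cannot decay quickly as $s\to0$ unless it vanishes, and then that it does decay quickly.

Both steps use one identity. Let $\psi$ be a smooth invariant weight, and define
\[
F=|\nabla\psi|^2-\partial_s\psi,\quad q=\Delta\psi+\tfrac12H^2,\quad Z=\partial_s-2\nabla\psi\cdot\nabla,\quad\mathbf T=2HA+4\nabla^2\psi .
\]
Let $\cS=\Delta+F$ and $\cD=Z-q$. Then
\[
e^\psi\big(\partial_s+\Delta-\tfrac12H^2\big)e^{-\psi}=\cD+\cS .
\]
Along $Z$ the metric changes at the rate $-\mathbf T$ and the area element at the rate $-2q$. So for a compactly supported function $f$, the quantities $I=\int_{M_s}f^2$ and $K=\int_{M_s}(|\nabla f|^2-Ff^2)$ satisfy
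\begin{equation}\label{eq:ident}
I'=2\int f\,\cD f,\qquad K'=-2\int\cS f\,\cD f+\mathcal C,
\end{equation}
where
\[
\mathcal C=\int\mathbf T(\nabla f,\nabla f)+2f\,\nabla f\cdot\nabla q-(ZF)f^2 .
\]

The first step is a frequency argument with a Gaussian weight, as in Poon~\cite{Poon}.

\begin{prop}\label{prop:lower}
If $\phi\not\equiv0$, then $\int_{M_s}\phi^2\geq\exp(-Cs^{-1/20})$ for small $s$.
\end{prop}
\begin{proof}
Let $\Theta$ be smooth, concave and nondecreasing, with $\Theta(\sigma)=\sigma$ for $\sigma\leq1$, and constant for $\sigma\geq2$. For large constants $C_1$ and $\Lambda$ set
\[
\beta=1-\frac{C_1\Lambda}{L_s},\qquad\psi=-\frac{\beta\Lambda L_s}{8}\,\Theta\Big(\frac{r^2}{\Lambda sL_s}\Big).
\]
By concavity and \eqref{eq:r2},
\[
\mathbf T\geq-\frac{1+o(1)}s+2HA\Big(1-\beta\Theta'+\beta\Theta'\frac Es\Big).
\]

Where $r^2\leq2\Lambda sL_s$, \eqref{eq:g1} gives $|E|\leq C\Lambda s/L_s$. We choose $C_1$ larger than this $C$. In the region $r^2\leq\Lambda sL_s$ we have $\Theta'=1$, so the bracket lies in $[0,2C_1\Lambda/L_s]$. By (F1) and \eqref{eq:curv}, $HA\geq-o(L_s/s)$. The second term is therefore at least $-o(1/s)$ in this region. Outside it the bracket is bounded, and $|HA|\leq C/(\Lambda s)$ by \eqref{eq:curv}. Taking $\Lambda$ large and then $s$ small, we obtain $\mathbf T\geq-1.04/s$ everywhere.

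By (F1), \eqref{eq:loc} and \eqref{eq:curv} we also have
\[
|F|\leq L_s^Cs^{-1},\qquad|\nabla q|\leq L_s^Cs^{-3/2},\qquad|ZF|\leq L_s^Cs^{-2}.
\]
Hence $\mathcal C\geq-1.05K/s-L_s^Cs^{-2}I$.

Take $f=e^\psi\phi$. Backward uniqueness for smooth flows gives $I>0$ for $s>0$. We have $\cD f=-\cS f+R$ with $|R|\leq CL_ss^{-1}|f|$. Let $N=K/I$. The function $\cS f+Nf$ is orthogonal to $f$, so \eqref{eq:ident} gives
\[
IN'=2\int(\cS f+Nf)^2-2\int(\cS f+Nf)R+\mathcal C\geq\mathcal C-\frac12\int R^2 .
\]
Thus $(s^{1.05}N)'\geq-L_s^Cs^{-0.95}$. The right side is integrable, so $N\leq Cs^{-1.05}$. Now $(\log I)'\leq2N+CL_s/s$. Integrating, and using $\psi\leq0$, proves the claim.
\end{proof}

The second step is a Carleman estimate in the almost conical region. The weight is of the kind used by Escauriaza-Seregin-\v Sver\'ak~\cite{ESS}.

\begin{prop}\label{prop:upper}
For every small $T$ there is $s\in[T/4,T/2]$ such that $\int_{M_s}\phi^2\leq\exp(-T^{-1/11})$.
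\end{prop}
\begin{proof}
By Kato's inequality, $\int_{M_s}H|\phi|$ is nondecreasing in $s$, and so it is bounded. Interior estimates then bound $\phi$ and $\nabla\phi$ by a power of $1+H$. For a large constant $\Lambda$ set
\[
R=T^{1/4},\qquad r_1^2=\Lambda TL_T,\qquad\lambda=T^{-1/10}.
\]
Where $r\geq R$ and $s\leq T$, \eqref{eq:curv} gives $H^2\leq CL_T/R^2$. Applying (U1) at the scale $cR/\sqrt{L_T}$, we get
\begin{equation}\label{eq:far}
|\phi|+|\nabla\phi|\leq\exp(-T^{-0.49})\qquad(r\geq R,\ s\leq T).
\end{equation}

\medskip\noindent{\bf Step 1.} Let $\psi_0=\lambda(r/r_1)^{3/2}$ and $\psi=(1-s/T)\psi_0$. We work in the region
\[
\mathcal O=\{0\leq s\leq T,\ r\leq2R,\ \psi\geq\lambda\}.
\]
Here $r\geq r_1$, and $L$ is comparable to $L_T$. By \eqref{eq:g1} and \eqref{eq:curv},
\[
H^2\leq CL_T/r^2,\qquad|(s-E)HA|\leq C/\Lambda+o(1),\qquad|\nabla r|=1-o(1).
\]
Fix $\Lambda$ large. On vectors orthogonal to the orbits, \eqref{eq:r2} gives
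\[
\nabla^2r^{3/2}=\tfrac32r^{-1/2}\big(\nabla^2(r^2/2)-\tfrac12\nabla r\otimes\nabla r\big)\geq\tfrac12r^{-1/2}.
\]
Since $\lambda$ exceeds every power of $L_T$, it follows that $4\nabla^2\psi\pm2HA\geq\psi/r^2$ on such vectors. Next,
\[
-ZF=\partial_s^2\psi-4\nabla\psi\cdot\nabla\partial_s\psi+(4\nabla^2\psi-2HA)(\nabla\psi,\nabla\psi).
\]
The last term is at least $\psi^3/r^4$. By \eqref{eq:r2} and (F1), the functions $r\partial_sr$, $r^2|\nabla\partial_sr|$ and $r^3\partial_s^2r$ are $O(L_T^C)$. So the first two terms add up to
\[
(9+o(1))\frac{\psi\psi_0}{Tr^2}+O\Big(L_T^C\frac{\psi_0}{Tr^2}+L_T^C\frac{\psi^2}{r^4}\Big).
\]
Thus $-ZF\geq\psi^3/(2r^4)$. Also $|\nabla q|\leq L_T^C\psi/r^3$.

Let $f$ be invariant, supported in $\mathcal O$, and zero at $s=0$. The estimates above give $\mathcal C\geq\frac14\int\psi^3r^{-4}f^2$. Since $K(0)=K(T)=0$, integrating \eqref{eq:ident} yields
\begin{equation}\label{eq:carleman}
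\frac14\iint\psi^3r^{-4}f^2\leq2\iint\cS f\,\cD f\leq\iint(\cS f+\cD f)^2 .
\end{equation}

\medskip\noindent{\bf Step 2.} Apply \eqref{eq:carleman} to $f=e^\psi\zeta\phi$. Here $\zeta$ is a cutoff function of $\psi/\lambda$ and $r/R$, supported in $\mathcal O$, and equal to $1$ where $\psi\geq2\lambda$ and $r\leq R$. The potential in \eqref{eq:conj} is $O(L_T/r^2)$, so it is absorbed by the left side.

The cutoff errors in $\{\psi\leq2\lambda\}$ contribute at most $T^{-C}e^{4\lambda}$. Those in $\{r\geq R\}$ are negligible by \eqref{eq:far}, since $\psi\leq CT^{-0.475}$ on $\mathcal O$. On the other hand, $\psi\geq4\lambda$ when $s\leq T/2$ and $r\geq4r_1$. Using \eqref{eq:far} once more, we find $s\in[T/4,T/2]$ with
\begin{equation}\label{eq:outside}
\int_{M_s\cap\{r\geq4r_1\}}\phi^2\leq e^{-\lambda}.
\end{equation}

\medskip\noindent{\bf Step 3.} Take a point $\gamma+(y',z)$ of $M_s$ with $r\leq4r_1$. Keep $\gamma$ and the directions of $y'$ and $z$ fixed, choosing any direction if $z=0$. Increase $|z|$, and determine $|y'|$ from the equation $u=s$. This is possible by \eqref{eq:loc}, which also shows that the resulting curve reaches $\{r=5r_1\}$ while $|z|\leq C\sqrt T$. Along the curve the length element satisfies
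\[
H\,dl\leq\frac{2\,d|z|}{\partial_{|y'|}u}\leq\frac{CL_T}{\sqrt{TL_T}}\,d|z| .
\]
So $\int H\,dl\leq C\sqrt{L_T}$.

The curve is therefore covered by a chain of at most $C\sqrt{L_T}$ balls of radius $c/H$, the last of which lies in $\{r\geq4r_1\}$. On the corresponding parabolic cylinders $|\phi|\leq T^{-C}$. Starting from \eqref{eq:outside}, apply (U2) along the chain. The $L^2$ norm of $\phi$ on the first ball is then at most
\[
T^{-C}\exp\big(-\theta^{C\sqrt{L_T}}\lambda/2\big).
\]
Since $\theta^{C\sqrt{L_T}}=T^{o(1)}$, and $T^{-C}$ such balls cover $M_s\cap\{r\leq4r_1\}$, the result follows.
\end{proof}

Propositions~\ref{prop:lower} and \ref{prop:upper} are compatible only if $\phi\equiv0$. This proves Proposition~\ref{prop:BU}.

We now pass to the dual statement. Let $g\in C^\infty(\partial\Omega)$ and $p\in C_c^\infty(\operatorname{int}\Omega\setminus S)$. There is a unique bounded solution of $\cJ w=p$ on $\Omega\setminus S$ with $w=g$ on $\partial\Omega$. Uniqueness follows from Proposition~\ref{prop:max}. For existence, solve Dirichlet problems on an exhaustion of the regular set, and use the barrier $\sup|g|+u\sup|p|$. We write $w_g$ for the solution with $p=0$, and $w^p$ for the one with $g=0$.

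\begin{prop}\label{prop:control}
Let $t_1>0$ be a regular time, and suppose that all singular points in $\{u<t_1\}$ are $G$-nondegenerate. Let $O\subset\partial\Omega$ be an invariant open set that meets every component. As $g$ ranges over the invariant functions in $C_c^\infty(O)$, the restrictions $w_g|_{M_{t_1}}$ are dense among the invariant functions in $C^\infty(M_{t_1})$.
\end{prop}
\begin{proof}
If not, there is a nonzero invariant distribution $\omega$ on $M_{t_1}$ that annihilates these restrictions. By averaging, $\omega(w_g)=0$ for every $g\in C_c^\infty(O)$. Define an invariant distribution $\phi$ on $\{0<u<t_1\}\setminus S$ by
\[
\iint\phi Hp=\omega(w^p).
\]
For a test function $\zeta$ on this set we have $w^{\cJ\zeta}=\zeta$. So $\phi$ solves \eqref{eq:conj}, and hence it is smooth. It extends smoothly to $t=0$.

Let $w$ be a bounded Jacobi field defined from a regular time $t<t_1$ onward. Multiplying $w$ by a cutoff in time, we see that $\int_{M_t}\phi Hw=\omega(w)$. Applying this to $w_g$ shows that $\phi(\cdot,0)=0$ on $O$. By (U2), $\phi(\cdot,0)=0$ on all of $\partial\Omega$.

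There are finitely many singular times before $t_1$. The vanishing of $\phi$ propagates between them by backward uniqueness for smooth flows, and across them by Proposition~\ref{prop:BU}. So $\phi=0$. Taking $t$ close to $t_1$, with arbitrary data for $w$ on $M_t$, we get $\omega=0$. This is a contradiction.
\end{proof}

\section{Perturbing away degenerate singularities}\label{sec:perturb}
Fix $\Omega$ and $O$ as above. Let $\cX$ be the separable Fr\'echet space of invariant smooth functions on $\partial\Omega$ that vanish outside $O$, and let $\cX_0\subset\cX$ be countable and dense. For $a$ in a neighborhood $\mathcal U$ of $0\in\cX$, let $\Omega_a$ be the mean convex domain bounded by the normal graph of $a$. Let $u_a$ be its arrival time.

Suppose that $a_i\to a$ in $\cX$, and that $(a_i-a)/d_i\to\dot a\in\cX$ in $C^0$ for some $d_i\to0$. Then
\begin{equation}\label{eq:diff}
(u_{a_i}-u_a)/d_i\longrightarrow w_g\quad\text{locally smoothly on the interior regular set},
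\end{equation}
where $g$ is $\dot a$ times a fixed positive invariant function. Indeed, by (F3) the quotients are bounded, and they subconverge to a Jacobi field. Its boundary values are found by comparing with the flows for $a+d_i(\dot a\pm\epsilon)$, which are smooth for a short time. Proposition~\ref{prop:max} then identifies the limit.

For $x\in\R^{n+1}$, let $\mathcal N_x$ be the normal space of $G\cdot x$ at $x$. Let $\mathcal F_x\subset\mathcal N_x$ be the subspace fixed by $G_x$.

\begin{prop}\label{prop:perturb}
Let $x$ be a $G$-degenerate singular point of $u_a$, of type $(k,\ell,j)$, at time $t$. Suppose that all earlier singular points are $G$-nondegenerate. Then there is a subspace $V\subset\cX$ of dimension $\dim\mathcal F_x+2$, spanned by elements of $\cX_0$, with the following property. There are no sequences $a_i\to a$ and $d_i\downarrow0$, with singular points $x_i$ of $u_{a_i}$ of type $(k,\ell,j)$ at times $t_i$, such that
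\[
(a_i-a)/d_i\to\dot a\in V\setminus\{0\}\ \text{ in }C^0,\qquad|x_i-x|+|t_i-t|=o(d_i).
\]
\end{prop}
\begin{proof}
\noindent{\bf Step 1.} We first choose $V$. Use the coordinates of (F4) at $x$. The space $W=\ker P\cap\mathcal N_x$ is nonzero and $G_x$-invariant. Let $\mathcal V$ be spanned by the constants, the linear functions dual to $\mathcal F_x$, and $Q_{P_W}$, where $P_W$ is the projection onto $W$. These are $G_x$-invariant polynomials on $\mathcal N_x$, and $\dim\mathcal V=\dim\mathcal F_x+2$. View $h\in\mathcal V$ as a function on the cylinder, and write $h=h_++Q_X$. Then
\begin{equation}\label{eq:model}
\|h_+\|+|(I-P)X(I-P)|\geq c\|h\| .
\end{equation}

Take a large $\tau_1$ such that $t_1=t-e^{-\tau_1}$ is a regular time, and rescale by $e^{\tau_1/2}$ about $x$. Cut off $h$ at radius $\sqrt{\tau_1}$ in $\mathcal N_x$, and extend it to a $G$-invariant function $\tilde h$ on a tube around the orbit. Then $\sup|\tilde h|\leq C\tau_1\|h\|$. On the rescaled ball of radius $C\sqrt{\tau_1}$, the function $\tilde h$ differs from the cutoff of $h$ by $O(e^{-\tau_1/3}\|h\|)$.

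Apply Proposition~\ref{prop:control} to a basis of $\mathcal V$. We obtain a linear map $h\mapsto\dot a_h\in\cX$, taking this basis into $\cX_0$, such that the Jacobi field $w$ corresponding to $\dot a_h$ in \eqref{eq:diff} satisfies
\[
\big\|e^{\tau_1}w-\tilde h\big\|_{C^4}\leq\tau_1^{-1}\|h\|\quad\text{on the rescaled }M_{t_1}.
\]
The map is injective for large $\tau_1$. We let $V$ be its image.

\medskip\noindent{\bf Step 2.} Suppose that sequences as in the statement exist. Rescaling $d_i$, we may assume that $\dot a=\dot a_h$ with $\|h\|=1$. The estimates in (F4) hold for all $\tau\geq j$ and all $i$, and they pass to the limit. By uniqueness of the normal form, the axes and projections at $x_i$ converge to those at $x$.

Let $\theta_i\to0$ be the angle between the axes. Recenter the $i$th flow at $(x_i,t_i)$, and rotate it by the least rotation that takes its axis to $\R^k$. We get graph functions $v_i$ satisfying (F4) over the same cylinder as $v$, with projections $P_i\to P$. Put $f_i=\chi(v_i-v)$.

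At time $\tau_1$ a change in the arrival time is converted to a change in the graph function by the radial speed. This speed is bounded, and it tends to $\varrho/2$ locally as $\tau_1\to\infty$. So by \eqref{eq:diff},
\begin{equation}\label{eq:data}
\big\|f_i(\tau_1)-\tfrac\varrho2d_ih-\theta_ib_i\big\|\leq\eta\,(d_i+\theta_i)
\end{equation}
for large $i$. Here $b_i$ is a rotation mode with $c\leq\|b_i\|\leq C$, and $\eta\to0$ as $\tau_1\to\infty$.

\medskip\noindent{\bf Step 3.} We estimate the cutoff error $\cE_i$. By (F3) and Step 1,
\[
|u_{a_i}-u_a|\leq C\tau_1e^{-\tau_1}d_i\quad\text{on }\{u_a\geq t_1\}.
\]
The arrival times are uniformly Lipschitz. Near $x$, recentering and rotating therefore add an error of at most $o(d_i)+C\theta_i$. The rescaled radial speed is bounded on the graphs, and so
\[
|v_i-v|\leq Ce^\tau(\tau_1e^{-\tau_1}d_i+\theta_i)\qquad(\tau\geq\tau_1).
\]
The difference $v_i-v$ solves a linear parabolic equation, and its derivatives at time $\tau_1$ are controlled by Step 1. Its gradient thus obeys the same bound up to a power of $\tau$. Since $\cE_i$ is supported in $\{|y|\geq8\sqrt\tau\}$, the Gaussian weight contributes a factor of at most $e^{-7\tau}$. Hence
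\[
\|\cE_i(\tau)\|\leq\tau_1^{-1}(d_i+\theta_i)e^{-(\tau-\tau_1)} .
\]

Proposition~\ref{prop:cone} now shows that the components of $f_i(\tau_1)$ satisfy
\[
\|f_+\|+\|b\|+|(I-P)X(I-P_i)|\leq C\tau_1^{-0.8}(d_i+\theta_i).
\]
By \eqref{eq:model} and \eqref{eq:data}, the left side is at least $(c-C\eta)(d_i+\theta_i)$ for large $i$. The constants do not depend on $\tau_1$, so this is a contradiction if $\tau_1$ was chosen large enough.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that the set of $a\in\mathcal U$ for which $u_a$ has a $G$-degenerate singular point is meager.

By Proposition~\ref{prop:geom}, $G$-nondegenerate orbits are isolated in $S$. The $G$-degenerate points therefore form a compact set. If this set is nonempty, it contains a point $x$ with the least value of $t=u_a(x)$, and Proposition~\ref{prop:perturb} applies to $x$.

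By the slice theorem, there are countably many compact balls $\Sigma$, each lying in an affine space $x+\mathcal F_x$, such that every orbit meets one of them and $\dim\mathcal F_{x'}=\dim\Sigma$ for all $x'\in\Sigma$. Fix such a $\Sigma$ and a type $(k,\ell,j)$. Let $\mathcal Z\subset\mathcal U\times\Sigma\times\R$ be the set of triples $(a,x,t)$ of this type that satisfy the hypotheses of Proposition~\ref{prop:perturb}. It is enough to show that the projection of $\mathcal Z$ to $\mathcal U$ is meager.

There are countably many possible subspaces $V$. For each of them, fix a projection $\pi:\cX\to V$ that is continuous in $C^0$. By Proposition~\ref{prop:perturb}, for each $(a,x,t)\in\mathcal Z$ there are a subspace $V$ of dimension $\dim\Sigma+2$ and an integer $C$ such that
\begin{equation}\label{eq:lip}
\|\pi(a'-a)\|_{C^0}\leq C\big(\|(1-\pi)(a'-a)\|_{C^0}+|x'-x|+|t'-t|\big)
\end{equation}
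for all $(a',x',t')\in\mathcal Z$ in a neighborhood of $(a,x,t)$. Indeed, a sequence violating this for every $C$ would contradict the proposition, with $d_i=\|\pi(a_i-a)\|_{C^0}$.

The ambient space is second countable. So $\mathcal Z$ is a countable union of sets on each of which $t$ is bounded and \eqref{eq:lip} holds for all pairs of points, with a single $V$ and $C$. The inequality persists on the closure of such a set. The projection of the closure to $\cX$ is closed, because $(x,t)$ ranges over a compact set. By \eqref{eq:lip}, this projection meets each translate of $V$ in a Lipschitz image of a subset of $\Sigma\times\R$. Since $\dim\Sigma+1<\dim V$, it has empty interior. This proves meagerness.

For all other $a\in\mathcal U$, every singular point is $G$-nondegenerate. As $S$ is compact, Proposition~\ref{prop:geom} gives (1) and (2). Taking $O=\partial\Omega$ and covering the space of domains by countably many sets $\mathcal U$, we obtain the residual set. For general $O$, the last assertion of the theorem follows from the Baire category theorem in $\cX$.
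\end{proof}

\end{document}
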